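\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Linear relations among Poincar\'e series of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1940, Petersson showed that the first few Poincar\'e series of weight $k$ form a basis for the cusp forms on the modular group. Much less is known about linear relations among series of large index, since analytic methods stop at indices of size about $k^2$. We bound the number of independent relations among an arbitrary set of Poincar\'e series, uniformly in the level and the character. In particular, any $r$ series with distinct indices up to $\exp(ck^{1/4}/r)$ are linearly independent, and for prime indices the range is $\exp(ck/r^3)$. The first statement also holds in half-integral weight.
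\end{abstract}

\maketitle

\section{Introduction}

In 1940, Petersson \cite{Pe} used his inner product to study the linear relations among the series
\begin{equation*}
P_m(z) := \sum_{\gamma=\left(\begin{smallmatrix} a&b\\ c&d\end{smallmatrix}\right) \in \Gamma_\infty \backslash \Gamma_0(N)} \overline{\chi}(d)(cz+d)^{-k}e^{2\pi i m\gamma z} \qquad (m \geq 1).
\end{equation*}
Here $k \geq 3$ and $\chi$ is a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. These series span the finite-dimensional space $S_k(N,\chi)$ of cusp forms, and so they satisfy many relations. For $N=1$, he proved that $P_1,\dots,P_n$ is a basis, where $n$ is the dimension. The problem of finding all linear relations among the $P_m$ is posed by Iwaniec in \cite[Chapter 3]{Iw}. It contains Lehmer's conjecture, which says that no $P_m$ vanishes when $k=12$ and $N=1$.

Rhoades \cite{Rh} showed that the relations correspond to principal parts of weakly holomorphic modular forms of weight $2-k$. This criterion does not say which sets of indices carry a relation. The known ways of excluding a relation rest on estimates for Kloosterman sums and Bessel functions. Das and Ganguly \cite{Da-Ga} treated an initial range of indices in this way. For a single series of level one, Rankin \cite{Ra} proved that $P_m \neq 0$ if $m \leq k^{2-\varepsilon}$ and $k$ is large (see \cite{Le} and \cite{Mo} for other groups). For a fixed level, all results on linear independence of which we are aware either concern special sets of indices or require the indices to be bounded by a power of $k$.

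We consider arbitrary sets of indices which may be exponentially large in a power of $k$. Fix integers
\begin{equation*}
1 \leq m_1 < m_2 < \cdots < m_r \leq M, \qquad M \geq 2,
\end{equation*}
and put
\begin{equation} \label{deltadef}
\delta := \min_{i<j} \frac{m_j-m_i}{m_j+m_i}, \qquad T := \sum_{i=1}^r \sum_{d \mid m_i} 1,
\end{equation}
with $\delta:=1$ if $r=1$. Note that $\delta \geq 1/(2M)$. By the \emph{number of relations} among $r$ functions we mean $r$ minus the dimension of their span. All implied constants in this paper are absolute and effective. We prove three bounds for this number.

\begin{theorem} \label{thm1}
For all $k$, $N$ and $\chi$, the number $s$ of relations among $P_{m_1},\dots,P_{m_r}$ satisfies
\begin{equation} \label{bound1}
s \ll \frac{r^2 \log M \,\log(2/\delta)}{\sqrt{k}}.
\end{equation}
\end{theorem}

\begin{theorem} \label{thm2}
For all $k$, $N$ and $\chi$, the same number satisfies
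\begin{equation} \label{bound2}
s \ll \frac{rT^2\log M}{k}.
\end{equation}
\end{theorem}

For the third bound, let $S^+_{k+1/2}$ be Kohnen's space \cite{Ko} of cusp forms of weight $k+\frac12$ on $\Gamma_0(4)$ whose $n$th coefficient vanishes unless $(-1)^kn \equiv 0,1 \pmod 4$. Let $P_m^+$ be the orthogonal projection to this space of the $m$th Poincar\'e series of that weight.

\begin{theorem} \label{thm3}
Suppose that $(-1)^km_i \equiv 0,1 \pmod 4$ for every $i$. Then the number $s$ of relations among $P^+_{m_1},\dots,P^+_{m_r}$ satisfies \eqref{bound1}.
\end{theorem}

Since $s$ is an integer, it is zero as soon as one of these bounds is less than $1$. The next corollary collects some consequences of this observation and of the bounds themselves. As usual, $q:=e^{2\pi iz}$.

\begin{corollary} \label{cor}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}
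\item[(i)] If $r\log M \leq ck^{1/4}$, then $P_{m_1},\dots,P_{m_r}$ are linearly independent.
\item[(ii)] The span of $P_{m_1},\dots,P_{m_r}$ always has dimension at least
\begin{equation*}
\frac12 \min\left(r, \left\lfloor \frac{c\sqrt{k}}{(\log M)^2}\right\rfloor\right).
\end{equation*}
\item[(iii)] If the $m_i$ are primes and $r^3\log M \leq ck$, then $P_{m_1},\dots,P_{m_r}$ are linearly independent.
\item[(iv)] Let $g \neq 0$ be a weakly holomorphic modular form of weight $2-k$ and character $\overline{\chi}$ on $\Gamma_0(N)$. Suppose that its only pole is at $\infty$ and has order at most $M$. Then more than $ck^{1/4}/\log M$ negative powers of $q$ occur in $g$.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} also hold for the series in Theorem \ref{thm3}.
\end{corollary}

These results exclude short relations, but they do not solve the problem of finding all relations. They say nothing about indices beyond $e^{O(k)}$, and in particular nothing about Lehmer's conjecture.

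The proofs make no use of Kloosterman sums. They rely on congruences between cusp forms and derivatives of Eisenstein series, of which Ramanujan's $\tau(n) \equiv n\sigma_3(n) \pmod 7$ is an example. Such congruences were explained by Serre \cite{Se} and Swinnerton-Dyer \cite{SD}. What we need is that a single large weight carries many of them at once, modulo each of many primes.

Section 2 contains the required facts about these congruences and about Eisenstein series, along with a lemma on Vandermonde matrices. Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor} are proved in Section 3, and Section 4 lists some open questions.

\section{Preliminaries}

We handle integral and half-integral weights together. Let $w \equiv k \pmod 2$.

In the \emph{integral case} we set $\kappa:=0$, $\mathcal{M}_w:=M_w(N,\chi)$ and $\mathcal{S}_w:=S_w(N,\chi)$. We let $\mathcal{O}$ be the ring of integers of $\mathbb{Q}(\chi)$, and we call every $m \geq 1$ admissible.

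In the \emph{half-integral case} we set $\kappa:=\frac12$ and $\mathcal{S}_w:=S^+_{w+1/2}$, and we let $\mathcal{M}_w$ be the corresponding space of modular forms. We let $\mathcal{O}:=\mathbb{Z}$, and we call $m \geq 1$ admissible if $(-1)^km \equiv 0,1 \pmod 4$.

In both cases, $a_F(m)$ is the coefficient of $q^m$ in $F$ and $\Theta:=q\frac{d}{dq}$. For a prime $\ell$, we put $\mathcal{O}_{(\ell)}:=\mathcal{O}\otimes\mathbb{Z}_{(\ell)}$.

For $F \in \mathcal{S}_k$ and admissible $m$, the Petersson product of $F$ with $P_m$ (or $P_m^+$) equals $a_F(m)$ times a positive constant which does not depend on $F$ (see \cite{Iw} and \cite{Ko}). Hence, if $s$ is the number of relations, then
\begin{equation} \label{rank}
\text{the map $F \mapsto (a_F(m_1),\dots,a_F(m_r))$ on $\mathcal{S}_k$ has rank $r-s$.}
\end{equation}

Our first proposition is a version of the fact \cite{Se, SD} that modulo $\ell$ the operator $\Theta$ raises the weight by $\ell+1$.

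\begin{proposition} \label{lift}
Let $\ell \geq 5$ be prime and let $G \in \mathcal{M}_w$ have coefficients in $\mathcal{O}_{(\ell)}$. Suppose that $a \geq 1$ and that $k-w-a(\ell+1)$ is a non-negative multiple of $\ell-1$. Then there is an $F \in \mathcal{S}_k$ with coefficients in $\mathcal{O}_{(\ell)}$ such that
\begin{equation*}
F \equiv \Theta^aG \pmod{\ell\mathcal{O}_{(\ell)}}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $E_{\ell-1}$ be the Eisenstein series of level one and weight $\ell-1$ with constant term $1$. Put $A(z):=E_{\ell-1}(z)$ in the integral case and $A(z):=E_{\ell-1}(4z)$ in the half-integral case. The von Staudt--Clausen theorem gives $A \equiv 1 \pmod{\ell}$. The first Rankin--Cohen bracket
\begin{equation*}
(w+\kappa)\,G\,\Theta A-(\ell-1)A\,\Theta G
\end{equation*}
is a cusp form of weight $w+\kappa+\ell+1$ (see \cite[Section 7]{Co}), and it is congruent to $\Theta G$ modulo $\ell$. It lies in $\mathcal{S}_{w+\ell+1}$; in the half-integral case this uses that $A$ is a series in $q^4$ and that $\ell+1$ is even. We apply this step $a$ times and then multiply by the power of $A$ which gives an element of $\mathcal{S}_k$.
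\end{proof}

We will apply Proposition \ref{lift} to Eisenstein series. In the integral case and for $w \geq 4$, the space $\mathcal{M}_w$ contains
\begin{equation} \label{eis}
\mathcal{E}_{w,\chi} := e_w+\sum_{m \geq 1}\Big(\sum_{d \mid m}\chi(m/d)\,d^{w-1}\Big)q^m,
\end{equation}
where $e_w=-B_w/(2w)$ if $N=1$ and $e_w=0$ otherwise. For primitive $\chi$, see \cite[Theorem 4.5.1]{Di-Sh}. If $\chi$ is induced by the primitive character $\chi_0$, then
\begin{equation*}
\mathcal{E}_{w,\chi}(z)=\sum_{t \mid N'}\mu(t)\chi_0(t)\,\mathcal{E}_{w,\chi_0}(tz),
\end{equation*}
where $N'$ is the product of the primes which divide $N$ but not the conductor of $\chi_0$. Recall that $B_w/(2w)$ is $\ell$-integral when $\ell-1 \nmid w$.

In the half-integral case, Cohen \cite{Co} proved that $\mathcal{H}_w:=\sum_{m \geq 0}H(w,m)q^m$ lies in $\mathcal{M}_w$ for $w \geq 2$. Here $H(w,0)=\zeta(1-2w)$, and $H(w,m)=0$ if $m \geq 1$ is not admissible. If $(-1)^wm=Df^2$, where $D$ is $1$ or a fundamental discriminant, then
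\begin{equation} \label{cohen}
H(w,m)=L(1-w,\chi_D)\sum_{d \mid f}\mu(d)\chi_D(d)\,d^{w-1}\sigma_{2w-1}(f/d).
\end{equation}
The coefficients of both families are close to pure powers when $w$ is large.

\begin{proposition} \label{power}
For each $w \geq 4$ with $w \equiv k \pmod 2$, there are a form $G_w \in \mathcal{M}_w$ with coefficients $g_w(m) \in \mathcal{O}$ and a real number $\gamma_w$ with $0<|\gamma_w| \leq e^{O(w\log w)}$ such that the following holds. For every admissible $m$ and every embedding $\iota:\mathcal{O}\to\mathbb{C}$, we have
\begin{equation} \label{asymp}
\iota(g_w(m))=\gamma_w\,m^{w-1+\kappa}(1+\epsilon) \quad \text{with} \quad |\epsilon| \leq 2^{3-w}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d_w:=((2w+1)!)^3$. We use the inequality $\zeta(x)-1 \leq 2^{1-x}$, valid for $x \geq 3$.

In the integral case, let $G_w:=d_w\mathcal{E}_{w,\chi}$ and $\gamma_w:=d_w$. The constant term is an integer by the von Staudt--Clausen theorem. By \eqref{eis}, we have \eqref{asymp} with $|\epsilon| \leq \zeta(w-1)-1 \leq 2^{2-w}$.

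In the half-integral case, let $G_w:=d_w\mathcal{H}_w$. The formula
\begin{equation*}
L(1-w,\chi_D)=-\frac{|D|^{w-1}}{w}\sum_{b=1}^{|D|}\chi_D(b)B_w(b/|D|)
\end{equation*}
shows that the denominator of $L(1-w,\chi_D)$ divides $w|D|(w+1)!$. Thus $g_w(m) \in \mathbb{Z}$ for $1 \leq m \leq w$, and this is also true for $m=0$. The product of $G_w$ with $\theta:=\sum_{n \in \mathbb{Z}}q^{n^2}$ is a form of weight $w+1$ on $\Gamma_0(4)$, with a character of order at most $2$. Its coefficients are rational, and hence have bounded denominators. They are integers up to Sturm's bound $(w+1)/2$, and so all of them are integers by \cite{St}. As $\theta$ is a unit of $\mathbb{Z}[[q]]$, we obtain $G_w \in \mathbb{Z}[[q]]$.

By \eqref{cohen} and the functional equation of $L(x,\chi_D)$,
\begin{equation*}
g_w(m)=\gamma_w\,m^{w-1/2}\,L(w,\chi_D)\sum_{d \mid f}\frac{\mu(d)\chi_D(d)}{d^{w}}\,\sigma_{1-2w}(f/d),
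\end{equation*}
where $\gamma_w:=2(-1)^{\lfloor w/2\rfloor}d_w(w-1)!\,(2\pi)^{-w}$. Expanding the last two factors gives \eqref{asymp} with
\begin{equation*}
|\epsilon| \leq \zeta(w)^3-1 \leq 4(\zeta(w)-1) \leq 2^{3-w}. \qedhere
\end{equation*}
\end{proof}

The last ingredient says that a Vandermonde matrix remains invertible after a small relative change in its entries.

\begin{lemma} \label{vander}
Let $\delta$ be given by \eqref{deltadef}. If $|\epsilon_{ij}| \leq \epsilon<\delta^{r-1}/(2r)$ for $1 \leq i \leq r$ and $0 \leq j \leq r-1$, then the matrix $\big(m_i^j(1+\epsilon_{ij})\big)$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $u \in \mathbb{C}^r$ is non-zero and that
\begin{equation} \label{kernel}
\sum_{i=1}^r u_im_i^j(1+\epsilon_{ij})=0 \qquad (0 \leq j \leq r-1).
\end{equation}
Put $W_i:=\prod_{t \neq i}(m_i+m_t)$ and choose $h$ so that $|u_h|W_h$ is maximal. Write
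\begin{equation*}
R(X):=\prod_{t \neq h}(X-m_t)=\sum_j\lambda_jX^j, \qquad \text{so that} \qquad \sum_j|\lambda_j|X^j=\prod_{t \neq h}(X+m_t).
\end{equation*}
Multiplying \eqref{kernel} by $\lambda_j$ and summing over $j$, we find that
\begin{equation*}
|u_hR(m_h)| \leq \epsilon\sum_{i=1}^r|u_i|\prod_{t \neq h}(m_i+m_t)=\epsilon\sum_{i=1}^r|u_i|W_i\,\frac{2m_i}{m_i+m_h} \leq 2r\epsilon\,|u_h|W_h.
\end{equation*}
Since $|R(m_h)| \geq \delta^{r-1}W_h$, this contradicts the bound on $\epsilon$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor}}

The three proofs have a common outline. For each prime $\ell$ in a long interval, Proposition \ref{lift} supplies cusp forms in $\mathcal{S}_k$ whose coefficients are known modulo $\ell$. By \eqref{rank}, the presence of $s$ relations then forces $\ell^s$ to divide a non-zero algebraic integer which does not depend on $\ell$. The size of this integer is bounded independently of $k$, and comparing it with the product of the primes bounds $s$. We write $\vartheta(x):=\sum_{\ell \leq x}\log\ell$ and use Chebyshev's estimate $\vartheta(x) \asymp x$ for $x \geq 2$.

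\begin{proof}[Proofs of Theorems \ref{thm1} and \ref{thm3}]
Put $Y:=r\log M\log(2/\delta)$, so that our goal is $s \ll rY/\sqrt{k}$. As $s \leq r$, we may assume that
\begin{equation} \label{small}
Y \leq c_0\sqrt{k}
\end{equation}
for a sufficiently small absolute constant $c_0>0$. Since $Y \geq (\log 2)^2$, this also makes $k$ as large as we wish.

Let $w$ be the least integer satisfying
\begin{equation*}
w \geq 4, \qquad w \equiv k \pmod 2, \qquad 2^{3-w}<\frac{\delta^{r-1}}{2r}.
\end{equation*}
Then $v:=w+2r \ll r\log(2/\delta)$, and so $v \leq \sqrt{k}/2$ by \eqref{small}. Consider
\begin{equation*}
\Delta:=\det\Big(m_i^{\,r-1-j}\,g_{w+2j}(m_i)\Big)_{1 \leq i \leq r,\ 0 \leq j \leq r-1} \in \mathcal{O}.
\end{equation*}
By Proposition \ref{power}, any embedding $\iota$ sends the $(i,j)$ entry to
\begin{equation} \label{entry}
\gamma_{w+2j}\cdot m_i^{\,r+w-2+\kappa}\cdot m_i^j(1+\epsilon_{ij}), \qquad |\epsilon_{ij}| \leq 2^{3-w}.
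\end{equation}
The first factor depends only on $j$ and the second only on $i$. Hence $\Delta \neq 0$ by Lemma \ref{vander}. The inequalities $r \leq M$ and $2/\delta \leq 4M$ give $\log v \ll \log M$, and so \eqref{entry} has absolute value at most $e^{O(v\log M)}$. Therefore
\begin{equation} \label{size}
|\iota(\Delta)| \leq r!\,e^{O(rv\log M)} \leq e^{O(rY)} \qquad \text{for every } \iota.
\end{equation}

Now let $\ell$ be a prime with
\begin{equation} \label{primes}
5 \leq \ell \leq \sqrt{k}/2, \qquad \ell \nmid m_1\cdots m_r.
\end{equation}
Since $k-w$ is even, there is an integer $a$ with
\begin{equation*}
2a \equiv k-w \pmod{\ell-1}, \qquad r \leq a<r+\frac{\ell-1}{2}.
\end{equation*}
For $0 \leq j \leq r-1$ we have $a-j \geq 1$, and
\begin{equation*}
k-(w+2j)-(a-j)(\ell+1)=k-w-2a-(a-j)(\ell-1)
\end{equation*}
is a multiple of $\ell-1$. It is non-negative because
\begin{equation*}
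w+a(\ell+1) \leq \frac{\sqrt{k}}{2}+\frac{3\sqrt{k}}{4}\cdot\sqrt{k} \leq k.
\end{equation*}
Proposition \ref{lift} thus gives $F_0,\dots,F_{r-1} \in \mathcal{S}_k$ with $F_j \equiv \Theta^{a-j}G_{w+2j} \pmod{\ell}$. In other words,
\begin{equation} \label{matrices}
\Big(m_i^{\,a-j}\,g_{w+2j}(m_i)\Big)=U+\ell V,
\end{equation}
where $U:=(a_{F_j}(m_i))$ and $V$ have entries in $\mathcal{O}_{(\ell)}$.

By \eqref{rank}, the rank of $U$ is at most $r-s$. When we expand $\det(U+\ell V)$ by linearity in the columns, each term with more than $r-s$ columns from $U$ vanishes. Each remaining term is divisible by $\ell^s$. The determinant of the left-hand side of \eqref{matrices} is $(m_1\cdots m_r)^{a-r+1}\Delta$, and so
\begin{equation*}
\Delta \in \mathcal{O}\cap\ell^s\mathcal{O}_{(\ell)}=\ell^s\mathcal{O}.
\end{equation*}

Let $\Pi$ be the product of the primes satisfying \eqref{primes}. We have shown that $\Delta/\Pi^s$ is a non-zero algebraic integer. One of its conjugates has absolute value at least $1$, and so \eqref{size} gives $s\log\Pi \ll rY$. On the other hand, $r\log M \ll Y$, and hence
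\begin{equation*}
\log\Pi \geq \vartheta(\sqrt{k}/2)-\log 6-r\log M \gg \sqrt{k}
\end{equation*}
by \eqref{small}. This proves \eqref{bound1} in both the integral and the half-integral case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As $s \leq r$, we may assume that $T^2 \leq c_0k$ for a sufficiently small absolute constant $c_0>0$. For $1 \leq i \leq r$, let
\begin{equation*}
\mathcal{D}_i:=\{(j,d) : 1 \leq j \leq i,\ d \mid m_j\}\setminus\{(i,m_i)\},
\end{equation*}
a set with at most $T-1$ elements. Define
\begin{equation*}
R_i(X):=\prod_{(j,d) \in \mathcal{D}_i}(d^2X-m_j), \qquad Z_i:=m_i\prod_{(j,d) \in \mathcal{D}_i}(m_im_j-d^2).
\end{equation*}
For $(j,d) \in \mathcal{D}_i$ we have $d \leq m_j \leq m_i$, and at least one of these inequalities is strict. Thus $Z_i$ is a positive integer with
\begin{equation} \label{Zsize}
\log Z_i \leq 2T\log M.
\end{equation}
We claim that every prime $\ell$ with
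\begin{equation} \label{primes2}
4T+1<\ell \leq \frac{k}{5T}
\end{equation}
divides $Z_i$ for at least $s$ values of $i$.

The solutions of $2a \equiv k \pmod{\ell-1}$ differ by multiples of $(\ell-1)/2>2T$. Hence one of the intervals $[1,T]$ and $[T+1,2T]$ contains none of them. Call it $[b,b+T-1]$. For each integer $a$ in this interval, choose $w_a$ with
\begin{equation*}
w_a \equiv k-2a \pmod{\ell-1}, \qquad 4 \leq w_a \leq \ell+2.
\end{equation*}
Then $w_a \equiv k \pmod 2$ and $\ell-1 \nmid w_a$, and so $\mathcal{E}_{w_a,\chi}$ has coefficients in $\mathcal{O}_{(\ell)}$. Moreover, $w_a+a(\ell+1) \equiv k \pmod{\ell-1}$ and
\begin{equation*}
w_a+a(\ell+1) \leq (2T+1)(\ell+2) \leq 5T\ell \leq k.
\end{equation*}
Proposition \ref{lift} gives a form $F^{(a)} \in \mathcal{S}_k$ congruent to $\Theta^a\mathcal{E}_{w_a,\chi}$. By \eqref{eis} and Fermat's little theorem, for $\ell \nmid m$ we have
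\begin{equation*}
a_{F^{(a)}}(m) \equiv \sum_{d \mid m}\chi(m/d)\,d^{k-1}\Big(\frac{m}{d^2}\Big)^a \pmod{\ell}.
\end{equation*}
Write $R_i(X)=\sum_{u=0}^{T-1}\rho_{i,u}X^u$ and put $F_i:=\sum_u\rho_{i,u}F^{(b+u)}$. Then, for $\ell \nmid m$,
\begin{equation} \label{isolate}
a_{F_i}(m) \equiv \sum_{d \mid m}\chi(m/d)\,d^{k-1}\Big(\frac{m}{d^2}\Big)^bR_i\Big(\frac{m}{d^2}\Big) \pmod{\ell}.
\end{equation}

Let $I:=\{i : \ell \nmid Z_i\}$, and note that $\ell \nmid m_i$ for $i \in I$. If $i,j \in I$ and $j<i$, then every term of \eqref{isolate} vanishes at $m=m_j$. At $m=m_i$, only the term $d=m_i$ survives. It equals $\pm Z_i$ times an integral power of $m_i$, and is therefore a unit of $\mathbb{Z}_{(\ell)}$. Thus the matrix $(a_{F_i}(m_j))_{i,j \in I}$ is triangular modulo $\ell$ with units on the diagonal, and its determinant is non-zero. By \eqref{rank} we have $|I| \leq r-s$, which is the claim.

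Summing over the primes in \eqref{primes2} and using \eqref{Zsize}, we obtain
\begin{equation*}
s\left(\vartheta\Big(\frac{k}{5T}\Big)-\vartheta(4T+1)\right) \leq \sum_{i=1}^r\log Z_i \leq 2rT\log M.
\end{equation*}
The expression in parentheses is $\gg k/T$, since $T^2 \leq c_0k$. This proves \eqref{bound2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\log(2/\delta) \leq \log(4M) \leq 3\log M$. Theorems \ref{thm1} and \ref{thm3} therefore give, in either weight,
\begin{equation} \label{simple}
s \leq \frac{C(r\log M)^2}{\sqrt{k}}
\end{equation}
with an absolute constant $C$. If $Cc^2<1$, then the hypothesis of (i) forces $s=0$.

For (ii), let $r'$ be the minimum in the statement, which we may assume to be positive. We apply \eqref{simple} to $r'$ of the series. If $Cc \leq \frac12$, then they satisfy at most $r'/2$ relations, and so their span has dimension at least $r'/2$.

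In (iii) we have $T=2r$. Theorem \ref{thm2} gives $s \ll r^3\log M/k$, and so $s=0$ if $c$ is small enough.

For (iv), note that $g$ must have a pole, since its weight is negative. Let $\sum_{i=1}^rb_iq^{-m_i}$ be its principal part, with every $b_i \neq 0$. For $F \in S_k(N,\chi)$, the differential $F(z)g(z)\,dz$ on $X_0(N)$ is holomorphic away from $\infty$. The residue theorem gives $\sum_ib_ia_F(m_i)=0$. Hence $s \geq 1$ by \eqref{rank}, and (i) shows that $r\log M>ck^{1/4}$.
\end{proof}

\section{Questions for further study}

The factor $\log(2/\delta)$ in \eqref{bound1} comes from taking $w$ large enough to ensure that $\Delta \neq 0$. Can it be removed? This would give independence for arbitrary indices up to $\exp(c\sqrt{k}/r^2)$. In level one the space of cusp forms has dimension about $k/12$, while our bounds are trivial once $r$ is much larger than $\sqrt{k}$. Are any $k^{1-\varepsilon}$ Poincar\'e series with distinct indices up to $k^{10}$ linearly independent when $k$ is large? Finally, our estimates are uniform in $N$ but do not improve as $N$ grows. Is there an analogue of Corollary \ref{cor} for a fixed weight and indices larger than every power of the level?

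\begin{thebibliography}{99}

\bibitem{Co} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem{Da-Ga} S. Das and S. Ganguly, \emph{Linear relations among Poincar\'e series}, Bull. Lond. Math. Soc. \textbf{44} (2012), 988--1000.

\bibitem{Di-Sh} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Grad. Texts in Math. 228, Springer, New York, 2005.

\bibitem{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Ko} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985), 237--268.

\bibitem{Le} J. Lehner, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{23} (1980), 225--228.

\bibitem{Mo} C. J. Mozzochi, \emph{On the non-vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{32} (1989), 131--137.

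\bibitem{Pe} H. Petersson, \emph{Die linearen Relationen zwischen den ganzen Poincar\'eschen Reihen von reeller Dimension zur Modulgruppe}, Abh. Math. Sem. Univ. Hamburg \textbf{12} (1938), 415--472; \emph{\"Uber eine Metrisierung der automorphen Formen und die Theorie der Poincar\'eschen Reihen}, Math. Ann. \textbf{117} (1940), 453--537.

\bibitem{Ra} R. A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. (2) \textbf{23} (1980), 151--161.

\bibitem{Rh} R. C. Rhoades, \emph{Linear relations among Poincar\'e series via harmonic weak Maass forms}, Ramanujan J. \textbf{29} (2012), 311--320.

\bibitem{Se} J.-P. Serre, \emph{Congruences et formes modulaires (d'apr\`es H. P. F. Swinnerton-Dyer)}, S\'eminaire Bourbaki, Exp. 416, Lecture Notes in Math. 317, Springer, Berlin, 1973, 319--338.

\bibitem{St} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, Berlin, 1987, 275--280.

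\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, Berlin, 1973, 1--55.

\end{thebibliography}

\end{document}
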